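\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title[Homology of Schur--Horn fibres]{Homology of Schur--Horn fibres and of polygon spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the homology of the space of Hermitian matrices with given spectrum and given diagonal, for every spectrum and every diagonal. The coefficients are $\Z$ for complex and quaternionic matrices and $\Z_2$ for real ones, and the Betti numbers count pairs of permutations satisfying explicit linear inequalities. A similar formula holds for every fibre of the map in Kostant's convexity theorem. We also decide exactly which spaces of real frames are connected, find the integral homology of the spaces of real tight frames up to isometry, and compute the rational Betti numbers of the moduli spaces of weighted points in $\R P^{d-1}$. For $d=2$ the last result is the formula of Farber and Sch\"utz for planar polygon spaces. The method replaces a fibre by a linear family of height functions, whose degeneracies are removed all at once by adding a Jacobi matrix.
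\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $\K$ be one of $\R$, $\C$, $\HH$, let $m=\dim_\R\K$, and let $n\ge2$. To two strings of real numbers
$$\lambda=(\lambda_1\ge\dots\ge\lambda_n),\qquad \ell=(l_1\ge\dots\ge l_n)$$
with equal sums we associate the space
$$F_{\lambda,\ell}(\K)=\{x\in{\rm Mat}_n(\K);\ x=x^*,\ x\mbox{ has spectrum }\lambda,\ x_{ii}=l_i\mbox{ for all }i\}.$$
The Hermitian matrices with spectrum $\lambda$ form a flag manifold, and $F_{\lambda,\ell}$ is a fibre of the map taking such a matrix to its diagonal. By the theorem of Schur and Horn \cite{Ho} it is nonempty exactly when
\begin{equation}\label{SH}
l_1+\dots+l_k\le\lambda_1+\dots+\lambda_k,\qquad k=1,\dots,n-1 .
\end{equation}
We call it a {\it Schur--Horn fibre}. For generic $\ell$ it is a closed manifold. For special $\ell$ it may be singular.

These spaces have a second description. Suppose that $\lambda$ consists of the eigenvalues of a positive definite $d\times d$ matrix $S$, followed by $n-d>0$ zeros. Then $F_{\lambda,\ell}(\R)$ is the space of Gram matrices of the {\it frames}
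\begin{equation}\label{frames}
\mathcal F_{S,\ell}=\Big\{(\phi_1,\dots,\phi_n)\in(\R^d)^n;\ \sum_i\phi_i\phi_i^T=S,\ |\phi_i|^2=l_i\Big\}.
\end{equation}
The frames with $S=I$ are called {\it tight}. If $d=2$ and $\R^2=\C$, tightness says that $\sum\phi_i^2=0$, so the $\phi_i^2$ are the sides of a closed polygon with side lengths $l_i$; see J.-Cl.~Hausmann and A.~Knutson \cite{HK}. The moduli spaces $M_\ell$ of planar polygons are thus, up to finite group actions, the rank two members of this family. Their homology was computed for all $\ell$ by M.~Farber and D.~Sch\"utz \cite{FS}. The purpose of this paper is to do the same in every rank.

Most of what is known in higher rank concerns quotients of the fibres. For generic $\ell$, the Betti numbers of the quotient of $F_{\lambda,\ell}(\C)$ by the diagonal torus are given by F.~Kirwan's theory \cite{Ki}, and R.~Goldin \cite{Go} found the cohomology ring. R.~Goldin and T.~Holm \cite{GH} treated the real loci of symplectic quotients modulo $2$. These methods work in equivariant cohomology, and in the real case they need coefficients of characteristic two.

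The fibres themselves are connected for $\K=\C$ by M.~Atiyah's theorem \cite{At}, and for $\K=\HH$ by a theorem of A.-L.~Mare \cite{Ma1}. Real fibres need not be connected. K.~Dykema and N.~Strawn \cite{DS} studied the smallest cases, and J.~Cahill, D.~Mixon and N.~Strawn \cite{CMS} settled the connectedness problem for tight frames with equal norms. Sufficient conditions for tight frames with unequal norms are given in \cite{Ma2,CNS}. T.~Needham and C.~Shonkwiler \cite{NS} solved the problem for all complex frames, leaving the real case open. As far as we know, no general formula for the Betti numbers of the fibres, even for $b_0$ in the real case, has been given before.

Our proof starts from the duality used by A.~Agrachev for intersections of quadrics \cite{Ag,AL}: a fibre is studied through the sublevel sets of all linear combinations of its equations. In general this gives only a spectral sequence. Here the linear combinations are height functions on a flag manifold. Adding one fixed Jacobi matrix turns all of them into Morse functions, and this untwists the family. What remains is a question about the Coxeter complex, which we answer with a construction of L.~Solomon \cite{So}.

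The statement uses the following notions. A {\it word} is a sequence $a=(a_1,\dots,a_n)$ obtained by rearranging $\lambda$, and $\inv(a)$ is the number of pairs $i<j$ with $a_i>a_j$. A permutation $w$ of $\{1,\dots,n\}$ has an {\it ascent} at $k$ if $w(k)<w(k+1)$, and $\asc(w)$ is the number of its ascents. The pair $(a,w)$ is {\it admissible} if for every $k=1,\dots,n-1$
\begin{equation}\label{adm}
a_1+\dots+a_k>l_{w(1)}+\dots+l_{w(k)}\quad\Longleftrightarrow\quad w(k)<w(k+1).
\end{equation}
Its {\it degree} is the number $m\cdot\inv(a)-\asc(w)$.

\begin{theorem}\label{main}
Let $\lambda$ and $\ell$ be arbitrary. For $\K=\C$ or $\HH$ the group $H_i(F_{\lambda,\ell}(\K);\Z)$ is free abelian, and its rank is the number of admissible pairs of degree $i$. For $\K=\R$ the number of admissible pairs of degree $i$ is the dimension of $H_i(F_{\lambda,\ell}(\R);\Z_2)$.
\end{theorem}

In other words, the Poincar\'e polynomial is
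\begin{equation}\label{poin}
p(t)=\sum_{(a,w)\ {\rm admissible}}t^{\,m\inv(a)-\asc(w)}.
\end{equation}
In particular, the total Betti number modulo $2$ does not depend on $\K$, so Smith's inequality for complex conjugation is an equality on every fibre.

Theorem \ref{main} is proved in \S\ref{pmain}. It is a special case of Theorem \ref{split}, which applies to the flag manifolds of all real semisimple groups and to arbitrary coefficients. Here are some examples.

\begin{example}
Let $\lambda=(1,0,\dots,0)$ and let all $l_i$ be positive. If the $1$ is followed by $j$ zeros in $a$, then $\inv(a)=j$, and (\ref{adm}) says that $w$ has its ascents at the last $j$ places. There are $\binom{n-1}{j}$ such $w$. Hence $p(t)=(1+t^{m-1})^{n-1}$, as it must be, since the fibre is $(S^{m-1})^{n-1}$.
\end{example}

\begin{example}
Let $\lambda=(3,-1,-2)$ and $\ell=(0,0,0)$. There are eight admissible pairs, and
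$$p(t)=1+2t^{m-1}+t^{m}+t^{2m-2}+2t^{2m-1}+t^{3m-2}.$$
For $\K=\R$ this is $4+4t$. Indeed, the fibre is given by $x^2+y^2+z^2=7$, $xyz=3$, and consists of four circles.
\end{example}

\begin{example}\label{equal}
Suppose that all $l_i$ equal $c$. The left side of (\ref{adm}) then says that $k$ belongs to $D(a)=\{k;\ a_1+\dots+a_k>kc\}$. If $\beta_n(D)$ is the number of permutations with ascent set $D$, we obtain
$$p(t)=\sum_a\beta_n(D(a))\,t^{\,m\inv(a)-|D(a)|}.$$
This covers all spaces of unit norm tight frames up to isometry. For four vectors in $\R^2$ it gives $1+13t$, and for five vectors it gives $1+50t+t^2$. These spaces were examined in \cite{DS}: the first is a graph with $12$ vertices and $24$ edges, and the second is a closed surface of Euler characteristic $-48$.
\end{example}

\section{Real frames and polygon spaces of higher rank}

In this section $\K=\R$, so that the degree of $(a,w)$ is $\inv(a)-\asc(w)$. We state three further results, all proved in \S\ref{last}. The first is a complete answer to the connectedness problem.

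\begin{theorem}\label{conn}
{\rm (a)} A nonempty fibre $F_{\lambda,\ell}(\R)$ is connected if and only if
\begin{equation}\label{ca}
l_1+\dots+l_{j-1}+l_{j+1}\le\lambda_1+\dots+\lambda_{j-1}+\lambda_{j+1},\qquad j=1,\dots,n-1.
\end{equation}
{\rm (b)} The space of frames {\rm(\ref{frames})} is nonempty and connected if and only if
\begin{equation}\label{cb}
l_1+\dots+l_{j-1}+l_{j}\le\lambda_1+\dots+\lambda_{j-1}+\lambda_{j+1},\qquad j=1,\dots,n-1.
\end{equation}
\end{theorem}

For tight frames with equal norms, (\ref{cb}) becomes $d^2/n\le d-1$, that is, $n\ge d+2\ge4$. This is the theorem of \cite{CMS}.

For the rest of the section $\lambda$ consists of $d$ ones and $n-d$ zeros, where $0<d<n$. Then $F_{\lambda,\ell}(\R)=\mathcal F_{I,\ell}/{\rm O}(d)$. Call an admissible pair $(a,w)$ {\it isolated} if there is no $k\not\equiv n-d \pmod 2$ such that $a_k\ne a_{k+1}$ and the exchange of $a_k$ and $a_{k+1}$ gives another admissible pair.

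\begin{theorem}\label{integral}
For every $\ell$ one has $H_i(\mathcal F_{I,\ell}/{\rm O}(d);\Z)\cong\Z^{f_i}\oplus\Z_2^{\,g_i}$. Here $f_i$ is the number of isolated admissible pairs of degree $i$, and $g_i+g_{i-1}$ is the number of the remaining admissible pairs of degree $i$.
\end{theorem}

For the surface of Example \ref{equal} only two pairs are not isolated, so $H_1=\Z^{49}\oplus\Z_2$. This surface is described as orientable in \cite{DS}, but one can check directly that it is not. Its normal bundle in the Grassmannian is trivial, so it has the same class $w_1$ as the tautological plane bundle over it. That class is nonzero because the space of frames is connected.

We come to polygon spaces. Assume that all $l_i$ are positive, write $\pi_L$ for the orthogonal projection onto a line $L\subset\R^d$, and set
$$M^{(d)}_\ell=\Big\{(L_1,\dots,L_n)\in(\R P^{d-1})^n;\ \sum_i l_i\pi_{L_i}=I\Big\}\Big/{\rm SO}(d).$$
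This is the moduli space of balanced configurations of $n$ weighted points in $\R P^{d-1}$. Its points are closed polygons in the space of traceless symmetric matrices, and $M^{(2)}_\ell$ is the planar polygon space $M_\ell$. Call a word {\it even} if every $0$ is preceded by an even number of ones and any two ones are separated by an even number of zeros.

\begin{theorem}\label{poly}
Let $\kk$ be a field of characteristic other than $2$. For every $\ell$, the dimension of $H_i(M^{(d)}_\ell;\kk)$ is the number of admissible pairs $(a,w)$ of degree $i$ in which $a$ is even. In particular, the homology of $M^{(d)}_\ell$ has no odd torsion.
\end{theorem}

\begin{example}
Let $d=2$. A subset $J$ is short or median if $\sum_{j\in J}l_j$ is less than $1$ or equal to $1$, respectively. Let $A_i$ and $B_i$ count the short and the median subsets with $i+1$ elements that contain the index $1$.

An even word has its ones at places $p$ and $p+1$, and $\inv(a)=2(n-p-1)$. An admissible $w$ decreases on $\{1,\dots,p\}$ and increases on the rest, so it is determined by $J=w\{1,\dots,p\}$. It has an ascent at $p$ exactly when $1\in J$. So either $1\in J$ and $J$ is short, which gives degree $n-p-2$, or the complement of $J$ contains $1$ and is short or median, which gives degree $n-p-1$. Hence
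$$\dim H_i(M_\ell;\kk)=A_i+B_i+A_{n-3-i}.$$
This is the formula of \cite{FS}, where it is also proved that $M_\ell$ has no $2$-torsion.
\end{example}

\begin{example}
For seven points of equal weight in $\R P^2$ the even words are $0000111$, $0011001$ and $1100001$. The rational Poincar\'e polynomial of the six-manifold $M^{(3)}_\ell$ is $1+34t^3+15t^4$.
\end{example}

\section{Height functions on flag manifolds}\label{tools}

Let $G$ be a connected real semisimple Lie group with finite centre. Let $\fg=\mathfrak k\oplus\fp$ be a Cartan decomposition with involution $\theta$, and let $K$ be the corresponding maximal compact subgroup. It is connected and acts on $\fp$, preserving the Killing form $\langle\ ,\ \rangle$. Fix a maximal abelian subspace $\fa\subset\fp$, of dimension $r$, and simple restricted roots $\alpha_1,\dots,\alpha_r$. The corresponding reflections $s_1,\dots,s_r$ generate the Weyl group $W$. The dual basis $\omega_1,\dots,\omega_r\in\fa$ spans the closed chamber $C$.

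The $K$-orbit of $y\in\fp$ meets $C$ in a single point $y^+$. One has $\langle y,z\rangle\le\langle y^+,z^+\rangle$, and hence $|y^+-z^+|\le|y-z|$. For $w\in W$ let $\Des(w)$ be the set of $k$ such that $ws_k$ is shorter than $w$, and put $\des(w)=|\Des(w)|$.

Fix $\lambda,\ell\in C$. The orbit $X=K\lambda$ is a real flag manifold. Kostant's convexity theorem \cite{Ko1} describes the image of the orthogonal projection $X\to\fa$. We study the fibre $F$ of this projection over $\ell$. For $\xi\in\fa$ put $h_\xi(x)=\langle x,\xi\rangle$.

We use three classical facts; see \cite[\S\S1--4]{DKV} and \cite{Kc,RS}. For matrices they are the familiar properties of Schubert cells.

\begin{itemize}
\item[(B1)] The action of $K$ on $X$ extends to $G$. The orbits $e_a$ of the points $a\in W\lambda$ under the unipotent group of the negative roots are the cells of a CW decomposition of $X$. The dimension $c(a)$ of $e_a$ is the number of positive roots $\alpha$ with $\alpha(a)>0$, counted with multiplicity.
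\item[(B2)] For $\xi\in C$ the function $h_\xi$ increases strictly along every nonconstant orbit of the flow $\exp(t\xi)$. If $x\in e_a$, then $h_\xi(\exp(t\xi)x)\to\langle a,\xi\rangle$ as $t\to+\infty$.
\item[(B3)] All incidence numbers of the cells are even.
\end{itemize}

By (B2), $h_\xi\le\langle a,\xi\rangle$ on $\bar e_a$ when $\xi\in C$. The closure $\bar e_a$ is a union of cells, and
\begin{equation}\label{mono}
e_b\subset\bar e_a\quad\Longrightarrow\quad\langle b,\xi\rangle\le\langle a,\xi\rangle\ \mbox{ for all }\xi\in C.
\end{equation}

We work with compactly supported cohomology $H_c^*$ with constant coefficients \cite{Iv}. Call a locally compact space {\it negligible} if its $H_c^*$ vanishes. Removing a negligible open subset does not change $H_c^*$. A space is negligible if it admits a continuous map to a locally compact space with negligible fibres. The empty set, half-open intervals and closed half-spaces are negligible.

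\begin{lemma}\label{sublevel}
For $\xi\in C$ and $c\in\R$, the union of the cells $e_a$ with $\langle a,\xi\rangle\le c$ is a closed subset of $\{h_\xi\le c\}$ with negligible complement.
\end{lemma}

\begin{proof}
The union is closed by (\ref{mono}). By (B2), its complement consists of the $x$ with $h_\xi(x)\le c<\lim_{t\to+\infty}h_\xi(\exp(t\xi)x)$. The orbit of such a point meets the level $c$ exactly once. So the flow identifies the complement with $T\times(-\infty,0]$, where $T$ is the set of nonfixed points on this level.
\end{proof}

A matrix cannot in general be diagonalised continuously with its eigenvalues in decreasing order. The next lemma says that along $\fa$ this is possible up to a bounded error. It rests on the regularity of Jacobi elements, compare \cite{Ko2}.

\begin{lemma}\label{jacobi}
There is a continuous map $\sigma:\fa\to K$ such that $|\sigma(\xi)\xi^+-\xi|$ is bounded on $\fa$.
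\end{lemma}

\begin{proof}
Choose nonzero vectors $y_k$ in the root spaces of the $\alpha_k$. Put $y=\sum y_k$ and $J=y-\theta y\in\fp$. We claim that $\xi+J$ is regular for every $\xi\in\fa$. For matrices this says that a tridiagonal symmetric matrix with nonzero entries next to the diagonal has simple spectrum.

In general, let $H\in\fa$ satisfy $\alpha_k(H)=2$ for all $k$. The brackets $[y_k,\theta y_k]$ form a basis of $\fa$, and $[y_j,\theta y_k]=0$ for $j\ne k$. So some linear combination $y'$ of the $\theta y_k$ satisfies $[y,y']=H$, and $(y,H,y')$ is an $\mathfrak{sl}_2$-triple. All eigenvalues of $\ad H$ are even, whence $\dim\ker\ad y=\dim\ker\ad H$. Grade $\fg$ by these eigenvalues. If $z$ commutes with $\xi+J=y+\xi-\theta y$, then the top component of $z$ commutes with $y$. Therefore
$$\dim\ker\ad(\xi+J)\le\dim\ker\ad y=\dim\ker\ad H.$$
The last space is the centraliser of $\fa$. Hence no root vanishes at $(\xi+J)^+$, as claimed.

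The set of regular elements of $\fp$ is diffeomorphic to $K/Z_K(\fa)\times{\rm int}\,C$. We obtain a continuous map $\fa\to K/Z_K(\fa)$, and it lifts to $K$ because $\fa$ is contractible. The lift satisfies $\sigma(\xi)(\xi+J)^+=\xi+J$. Consequently
$$|\sigma(\xi)\xi^+-\xi|\le|\xi^+-(\xi+J)^+|+|J|\le2|J|.\qedhere$$
\end{proof}

The space $\fa$ is partitioned into the relatively open cones $w\tau_B$, where $w\in W$, $B\subset\{1,\dots,r\}$ and $\tau_B=\{\sum_{k\in B}t_k\omega_k;\ t_k>0\}$. For $a\in W\lambda$ put
\begin{align*}
E(a,w)&=\{k;\ \langle a,\omega_k\rangle\le\langle\ell,w\omega_k\rangle\},\\
V_a&=\{\xi\in\fa;\ \langle a,\xi^+\rangle\le\langle\ell,\xi\rangle\}.
\end{align*}
Let $V'_a$ be the union of the cones $w\tau_B$ with $B\subset E(a,w)$. It is a closed subset of $V_a$. Write $C_*(\fa)$ and $C_*(V'_a)$ for the cellular chain complexes generated by the cones, taken relative to the point at infinity.

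\begin{lemma}\label{cones}
{\rm (a)} If a cone $\tau=w\tau_B$ is not contained in $V'_a$, then $V_a\cap\tau$ is negligible.

{\rm (b)} There is a decomposition into subcomplexes $C_*(\fa)=\bigoplus_{w\in W}C_w$ such that for every $a$ one has $C_*(V'_a)=\bigoplus_wC_w(a)$ with $C_w(a)\subset C_w$. The complex $C_w(a)$ is zero if $\Des(w)\not\subset E(a,w)$. It is a single copy of $\Z$ in degree $\des(w)$ if $\Des(w)=E(a,w)$. It is acyclic if $\Des(w)\subsetneq E(a,w)$.
\end{lemma}

\begin{proof}
(a) In the coordinates $t_k$ on $\tau$, the set $V_a$ is given by
$$\sum_{k\in B}t_k\big(\langle a,\omega_k\rangle-\langle\ell,w\omega_k\rangle\big)\le0 .$$
By assumption some coefficient is positive. Forgetting the corresponding coordinate gives a map whose fibres are half-open intervals or empty.

(b) We use the alternating sums of Solomon \cite{So}; see also \cite{Bj}, and \cite{BB} for the facts about cosets and the Bruhat order. Orient $w\tau_B$ by the order of $B$. Then $\partial(w\tau_B)=\sum_{k\in B}\pm w\tau_{B-\{k\}}$, with signs independent of $w$.

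The stabiliser of $\tau_B$ is generated by the $s_k$ with $k\notin B$. Choosing shortest coset representatives, we can write every cone uniquely as $w\tau_B$ with $\Des(w)\subset B$. For such a pair put
$$z_{w,B}=\sum_{u}\sgn(u)\,wu\,\tau_B,$$
where $u$ runs over the subgroup generated by the $s_k$ with $k\in\Des(w)$. The element $w$ is the longest in its coset of this subgroup, so $wu<w$ in the Bruhat order for $u\ne1$. This has two consequences.

First, $z_{w,B}$ equals $w\tau_B$ plus a combination of cones with shorter representatives. Second, $\langle\ell,wu\omega_k\rangle\ge\langle\ell,w\omega_k\rangle$ because $\ell\in C$, and so $E(a,wu)\supset E(a,w)$. Thus if $w\tau_B$ lies in $V'_a$, so does every term of $z_{w,B}$. It follows that the $z_{w,B}$ form a basis of $C_*(\fa)$, and that those with $B\subset E(a,w)$ form a basis of $C_*(V'_a)$.

If $k\in\Des(w)$, the faces $wu\tau_{B-\{k\}}$ and $wus_k\tau_{B-\{k\}}$ coincide and cancel in $\partial z_{w,B}$. Hence
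$$\partial z_{w,B}=\sum_{k\in B-\Des(w)}\pm z_{w,B-\{k\}} .$$
Let $C_w$ be the span of the $z_{w,B}$ with $w$ fixed, and $C_w(a)$ the span of those with $\Des(w)\subset B\subset E(a,w)$. If $C_w(a)$ is nonzero, then up to signs and a shift it is the augmented chain complex of the simplex with vertex set $E(a,w)-\Des(w)$. This proves (b).
\end{proof}

Lemma \ref{cones} shows that $H^p_c(V_a)\cong H^p_c(V'_a)$ is free, of rank
\begin{equation}\label{rankV}
\#\{w\in W;\ E(a,w)=\Des(w),\ \des(w)=p\}.
\end{equation}

\section{The cohomology of a fibre}\label{fibre}

For $w\in W$ let $X_w$ be the union of the cells $e_a$ with $E(a,w)=\Des(w)$. By (\ref{mono}), the set $E(a,w)$ can only grow when we pass to a cell in the closure of $e_a$. So each of the conditions $E(a,w)\supset\Des(w)$ and $E(a,w)\supsetneq\Des(w)$ defines a subcomplex of $X$, and $X_w$ is the difference of these two subcomplexes.

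\begin{theorem}\label{split}
Let $\tilde X\to X$ be a finite covering, and let $\tilde F$ and $\tilde X_w$ be the preimages of $F$ and $X_w$. With any constant coefficients,
\begin{equation}\label{splitting}
H^i(\tilde F)\ \cong\ \bigoplus_{w\in W}H_c^{\,i+r-\des(w)}(\tilde X_w).
\end{equation}
In particular, $\dim H^i(F;\Z_2)$ is the number of pairs $(a,w)\in W\lambda\times W$ with $E(a,w)=\Des(w)$ and $c(a)+\des(w)-r=i$.
\end{theorem}

\begin{proof}
The second statement follows from the first and (B3). We prove the first for $\tilde X=X$. All the functions, cells and flows in the argument lift to $\tilde X$, and so does the homeomorphism $\Psi$ below, since it is isotopic to the identity. The general case therefore has the same proof.

{\it Step 1: duality.} On $\fa\times X$ consider the functions
$$\Phi(\xi,x)=\langle x,\xi\rangle-\langle\ell,\xi\rangle,\qquad\Phi^+(\xi,x)=\langle x,\xi^+\rangle-\langle\ell,\xi\rangle,$$
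and for $t\ge0$ the closed sets $Y_t=\{\Phi\le t\}$ and $Y_t^+=\{\Phi^+\le t\}$. The fibre of $Y_0\to X$ is $\fa$ over the points of $F$, and it is a closed half-space over all other points. So $Y_0-(\fa\times F)$ is negligible, and
\begin{equation}\label{dual}
H_c^{i+r}(Y_0)\cong H^i(F).
\end{equation}
The function $\Phi$ is positively homogeneous in $\xi$. Hence $Y_t-Y_0$ is homeomorphic to $\{\Phi=1\}\times(0,t]$ and is negligible. Thus all restriction maps between the groups $H^*_c(Y_t)$, $t\ge0$, are isomorphisms. The same holds for the groups $H^*_c(Y^+_t)$.

{\it Step 2: untwisting.} Take $\sigma$ from Lemma \ref{jacobi} and define a homeomorphism of $\fa\times X$ by $\Psi(\xi,x)=(\xi,\sigma(\xi)x)$. It is isotopic to the identity, because $\fa$ is contractible and $K$ is connected. We have
$$\Phi(\Psi(\xi,x))-\Phi^+(\xi,x)=\langle\sigma(\xi)x,\ \xi-\sigma(\xi)\xi^+\rangle,$$
and the absolute value of this is bounded by a constant $\kappa$. Therefore
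\begin{equation}\label{sandwich}
\Psi(Y_0^+)\subset Y_\kappa\subset\Psi(Y^+_{2\kappa})\subset Y_{3\kappa}.
\end{equation}
By Step 1, the composite of any two consecutive inclusions induces an isomorphism on $H_c^*$. The middle inclusion then induces a map which is both injective and surjective. We conclude that $H_c^*(Y_0)\cong H_c^*(Y_0^+)$.

{\it Step 3: passage to cells.} Consider
$$Y'=\bigcup_aV_a\times e_a,\qquad Y''=\bigcup_aV'_a\times e_a .$$
By (\ref{mono}), $e_b\subset\bar e_a$ implies $V_a\subset V_b$ and $V'_a\subset V'_b$. So both sets are closed, and $Y''\subset Y'\subset Y_0^+$.

Apply Lemma \ref{sublevel} to $\xi^+$ and $c=\langle\ell,\xi\rangle$. It shows that the fibres of $Y_0^+-Y'\to\fa$ are negligible. The set $Y'-Y''$ is the finite union of the sets $(V_a\cap\tau)\times e_a$ over the cones $\tau\not\subset V'_a$. These are negligible by Lemma \ref{cones}(a), and so is their union, as one sees by filtering by $\dim\tau+\dim e_a$. Hence $H_c^*(Y_0^+)\cong H_c^*(Y'')$.

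{\it Step 4: splitting.} The set $Y''$ is a closed union of product cells $\tau\times e_a$. So $H^*_c(Y'')$ is the cohomology of the chain complex
$$\bigoplus_aC_*(V'_a)\otimes e_a\ \subset\ C_*(\fa)\otimes C_*(X).$$
By Lemma \ref{cones}(b), this complex is the direct sum over $w\in W$ of the subcomplexes $Q_w=\bigoplus_aC_w(a)\otimes e_a$.

The terms with $E(a,w)\supsetneq\Des(w)$ form a subcomplex of $Q_w$. It is acyclic, as one sees by filtering by $\dim e_a$. The quotient has one generator $z_{w,\Des(w)}\otimes e_a$ for each cell $e_a\subset X_w$. Up to sign, it is the cellular complex of the pair of subcomplexes defining $X_w$, shifted by $\des(w)$. All these complexes are free and finitely generated, so with any coefficients
$$H_c^j(Y'')\cong\bigoplus_wH_c^{j-\des(w)}(X_w).$$
Together with (\ref{dual}) and Steps 2 and 3, this gives (\ref{splitting}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

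Subtracting a scalar matrix changes neither the fibre nor condition (\ref{adm}). So we may assume that $\lambda$ and $\ell$ have sum zero. Take $G={\rm SL}_n(\K)$. Then $\fp$ consists of the traceless Hermitian matrices and $\fa$ of the diagonal ones. We have $r=n-1$, the Weyl group is the symmetric group, and $F=F_{\lambda,\ell}(\K)$.

The points of $W\lambda$ are the words. Every root has multiplicity $m$, so $c(a)=m\inv(a)$. Up to a common positive factor, $\langle a,\omega_k\rangle$ and $\langle\ell,w\omega_k\rangle$ are the partial sums
$$a[k]=a_1+\dots+a_k,\qquad l_w[k]=l_{w(1)}+\dots+l_{w(k)}.$$
The set $\Des(w)$ is the complement of the set of ascents of $w$. Thus $E(a,w)=\Des(w)$ exactly when $(a,w)$ is admissible, and (\ref{splitting}) becomes
\begin{equation}\label{typeA}
H^i(\tilde F)\cong\bigoplus_wH_c^{\,i+\asc(w)}(\tilde X_w),\qquad X_w=\bigcup_{(a,w)\ {\rm admissible}}e_a .
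\end{equation}
Take $\tilde X=X$. For $\K=\C$ or $\HH$ all cells have even dimension, so $H^*_c(X_w;\Z)$ is free with one generator for each cell. For $\K=\R$ the same is true with coefficients $\Z_2$, by (B3). The fibre is a compact real algebraic set, hence a finite complex, and the universal coefficient theorem gives the statement for homology. \qed

\section{Proofs of Theorems \ref{conn}, \ref{integral} and \ref{poly}}\label{last}

We keep the notation of \S\ref{pmain}, with $\K=\R$.

\begin{proof}[Proof of Theorem \ref{conn}]
Let $a^0$ be the nondecreasing word and $w_0$ the decreasing permutation. Let $a^k$ and $w_k$ be obtained from them by exchanging the entries at places $k$ and $k+1$. The inequalities (\ref{SH}) say that
\begin{equation}\label{SH2}
a^0[k]\le l_w[k]\quad\mbox{for all $w$ and $k$}.
\end{equation}
Put $j=n-k$. Subtracting from the trace, we see that the $j$-th inequality in (\ref{ca}) is $a^k[k]\le l_{w_k}[k]$, and that the $j$-th inequality in (\ref{cb}) is $a^k[k]\le l_{w_0}[k]$.

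(a) By Theorem \ref{main}, the number of components is the number of admissible pairs of degree zero. By (\ref{SH2}), the pair $(a^0,w_0)$ is one of them, and it is the only admissible pair with word $a^0$.

Suppose that $a^k[k]>l_{w_k}[k]$ for some $k$. Then $a^k\ne a^0$ by (\ref{SH2}), so $\inv(a^k)=1$. The other partial sums of $a^k$ are those of $a^0$, and $k$ is the only ascent of $w_k$. Hence $(a^k,w_k)$ is a second admissible pair of degree zero.

Conversely, let $(a,w)$ be admissible of degree zero, with $a\ne a^0$. Pass from $a^0$ to $a$ by $\inv(a)$ exchanges of adjacent entries. An exchange at places $k,k+1$ alters only the $k$-th partial sum. At each ascent $k$ of $w$ we have $a[k]>l_w[k]\ge a^0[k]$, so some exchange takes place there. Since $\inv(a)=\asc(w)$, there is exactly one exchange at each ascent and there are no others.

Let the first exchange be at places $k,k+1$. Then $a[k]=a^k[k]$. As $w$ has an ascent at $k$, the set $w\{1,\dots,k\}$ differs from $\{n-k+1,\dots,n\}$, and therefore $l_w[k]\ge l_{w_k}[k]$. It follows that $a^k[k]>l_{w_k}[k]$, so (\ref{ca}) fails.

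(b) Both (\ref{cb}) and the nonemptiness of $\mathcal F_{S,\ell}$ imply (\ref{SH}), so we assume (\ref{SH}). The $d\times n$ matrices $\phi$ with $\phi\phi^T=S$ form a Stiefel manifold, which is connected since $n>d$. The map $\phi\mapsto\phi^T\phi$ makes it a principal bundle over $X$. Its group is the centraliser of $S$ in ${\rm O}(d)$, a product of $p$ orthogonal groups, where $p$ is the number of distinct eigenvalues of $S$. Dividing by the identity component of this group, we get a connected regular covering $\tilde X\to X$ with group $\Z_2^p$. The components of $\mathcal F_{S,\ell}$ correspond to those of $\tilde F$.

The complex $X$ has one vertex $e_{a^0}$ and exactly $p$ edges, the cells $e_{a^k}$ with $a^k\ne a^0$. The set $X_{w_0}$ is the subcomplex defined by the inequalities $a[k]\le l_{w_0}[k]$. It contains the vertex. It contains all $p$ edges if and only if (\ref{cb}) holds, since for $a^k=a^0$ the corresponding inequality in (\ref{cb}) is part of (\ref{SH}).

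If an edge is missing, $\pi_1(X_{w_0})$ has fewer than $p$ generators and cannot map onto $\Z_2^p$. Then $\tilde X_{w_0}$ is disconnected, and by (\ref{typeA}) so is $\tilde F$.

If (\ref{cb}) holds, then $\tilde X_{w_0}$ contains the $1$-skeleton of $\tilde X$ and is connected. Moreover (\ref{cb}) implies (\ref{ca}). So by the proof of (a), $X_w$ has no cell of dimension $\asc(w)$ when $w\ne w_0$. Now (\ref{typeA}) gives $H^0(\tilde F)\cong H^0(\tilde X_{w_0})$, and $\tilde F$ is nonempty and connected.
\end{proof}

In the two remaining proofs $X$ is the Grassmannian of $d$-planes in $\R^n$, and words consist of zeros and ones. If $\epsilon_1,\dots,\epsilon_n$ is the standard basis, the cell $e_a$ consists of the planes spanned by vectors
\begin{equation}\label{cell}
\epsilon_i+\sum_{j>i,\ a_j=0}x_{ij}\epsilon_j,\qquad\mbox{one for each $i$ with }a_i=1 .
\end{equation}
The incidence numbers go back to C.~Ehresmann \cite{Eh}; see also \cite{Kc}. In our notation, $[e_a:e_b]=\pm2$ if $b$ is obtained from $a$ by replacing $a_ka_{k+1}=10$ with $01$ for some $k\not\equiv n-d\pmod2$. All other incidence numbers vanish.

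\begin{proof}[Proof of Theorem \ref{integral}]
Fix $w$. Form a graph whose vertices are the cells of $X_w$, two cells being joined if their incidence number is nonzero. The pairs $\{k,k+1\}$ with $k\not\equiv n-d\pmod 2$ are disjoint. An exchange at such a pair alters only $a[k]$, and admissibility is a separate condition on each $a[k]$. So the exchanges can be made independently, and every component of the graph is the $1$-skeleton of a cube. The cubes of dimension zero correspond to the isolated pairs $(a,w)$.

The complex computing $H_c^*(X_w;\Z)$ is the direct sum of the complexes spanned by the cubes. A cube of dimension zero contributes $\Z$. On a cube of positive dimension the differential is $2\delta$, where $\delta^2=0$ and $\delta$ has coefficient $\pm1$ along every edge. Splitting the cube into two opposite facets exhibits the complex with differential $\delta$ as the cone of an isomorphism, so this complex is acyclic. The cohomology of $2\delta$ is therefore $\ker\delta/2\ker\delta$, a vector space over $\Z_2$.

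By (\ref{typeA}) and the universal coefficient theorem, $H_i(F;\Z)\cong\Z^{f_i}\oplus\Z_2^{\,g_i}$ for some $g_i$. Then $H_i(F;\Z_2)$ has dimension $f_i+g_i+g_{i-1}$, and Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $\tilde X$ be the Grassmannian of oriented $d$-planes, so that $\tilde F=\mathcal F_{I,\ell}/{\rm SO}(d)$. Tildes will denote preimages under this covering. The group $\Gamma=\{\pm1\}^n$ of diagonal matrices acts on $\tilde X$, preserving the functions $h_\xi$. On frames it changes the signs of the $\phi_i$, and so $M_\ell^{(d)}=\tilde F/\Gamma$. All coefficients in this proof are in $\kk$. Step 1 of \S\ref{fibre} is $\Gamma$-equivariant, hence
\begin{equation}\label{invar}
H^i(M^{(d)}_\ell)\cong H^i(\tilde F)^\Gamma\cong H_c^{i+r}(\tilde Y_\kappa)^\Gamma .
\end{equation}
The homeomorphism $\Psi$ is not equivariant, so we cannot just take invariants in (\ref{typeA}). We use $\Psi$ instead to show that a spectral sequence degenerates.

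We first find the invariant cellular chains of $\tilde X$. The cell $e_a$ has two lifts $e_a^\pm$, which we orient by the coordinates $x_{ij}$ of (\ref{cell}). An element $t\in\Gamma$ multiplies $x_{ij}$ by $t_it_j$, and it interchanges the lifts exactly when $\prod_{a_i=1}t_i=-1$. For $a_i=1$ let $p_i$ be the number of zeros after place $i$. For $a_j=0$ let $q_j$ be the number of ones before place $j$. Then $t$ multiplies the chains $e_a^++e_a^-$ and $e_a^+-e_a^-$ by
$$\prod_{a_i=1}t_i^{p_i}\prod_{a_j=0}t_j^{q_j}\qquad\mbox{and}\qquad\prod_{a_i=1}t_i^{p_i+1}\prod_{a_j=0}t_j^{q_j},$$
respectively. At most one of the two chains is invariant. One of them is invariant exactly when all $q_j$ are even and all $p_i$ have the same parity, that is, when $a$ is even. Denote the invariant chain by $\zeta_a$.

The dimension $\inv(a)=\sum q_j$ of $\zeta_a$ is even, so the invariant complex has zero differential. Thus the $\zeta_a$ are cycles forming a basis of $H_*(\tilde X)^\Gamma$. Let $\gamma_a\in H^*(\tilde X)^\Gamma$ be the dual basis. For any subcomplex $Z\subset X$, the $\gamma_a$ with $e_a\subset Z$ restrict to a basis of $H^*(\tilde Z)^\Gamma$, and the other $\gamma_a$ restrict to zero.

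Now consider the proper map $q:\tilde Y_\kappa\to\fa$. Its fibre over $\xi$ is the image of the set $\{h_{\xi^+}\le\langle\ell,\xi\rangle+\kappa\}\subset\tilde X$ under a signed permutation matrix in ${\rm SO}(n)$. This matrix normalises $\Gamma$ and acts trivially on $H^*(\tilde X)$. Put
$$V_a^\kappa=\{\xi;\ \langle a,\xi^+\rangle\le\langle\ell,\xi\rangle+\kappa\}.$$
By Lemma \ref{sublevel}, the $\gamma_a$ with $\xi\in V_a^\kappa$ restrict to a basis of $H^*(q^{-1}(\xi))^\Gamma$, and the others restrict to zero. So the sheaf $(R^jq_*\kk)^\Gamma$ is the direct sum of the constant sheaves on the closed sets $V_a^\kappa$, over the even words with $\inv(a)=j$. The invariant part of the Leray spectral sequence of $q$ therefore has
\begin{equation}\label{E2}
E_2^{p,j}=\bigoplus_{a\ {\rm even},\ \inv(a)=j}H_c^p(V_a^\kappa).
\end{equation}
By homogeneity, as in Step 1, restriction gives $H_c^p(V_a^\kappa)\cong H_c^p(V_a)$.

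For an even word $a$ let $Z_a\subset\tilde X$ be the preimage of $\bar e_a$. By (\ref{sandwich}), the formula $(\xi,x)\mapsto(\xi,\sigma(\xi)x)$ defines a proper map $V_a\times Z_a\to\tilde Y_\kappa$ over $\fa$. It induces a map from our spectral sequence to that of the projection $V_a\times Z_a\to V_a$, and the latter degenerates at $E_2$. Follow this map on $E_2$ by evaluation on the cycle $\zeta_a\in H_*(Z_a)$. Since $\sigma(\xi)$ acts trivially on $H_*(\tilde X)$, the class $\gamma_b$ takes the value $\delta_{ab}$ on $\sigma(\xi)\zeta_a$. So the composite is the projection of (\ref{E2}) onto the summand of $a$, followed by the isomorphism $H_c^p(V_a^\kappa)\cong H_c^p(V_a)$.

Taking all even $a$ together, we have a map from our spectral sequence to a degenerate one which is injective on $E_2$. By induction on the page, all differentials of our spectral sequence vanish. By (\ref{invar}), (\ref{E2}) and (\ref{rankV}), the dimension of $H^i(M^{(d)}_\ell)$ is the number of admissible pairs with $a$ even and $\des(w)+\inv(a)=i+r$. The last equation says that $(a,w)$ has degree $i$. The answer is the same for all the fields $\kk$, so there is no odd torsion.
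\end{proof}

\begin{thebibliography}{CMS}

\bibitem[Ag]{Ag} A.~A. Agrachev, Topology of quadratic maps and Hessians of smooth maps, J. Soviet Math. 49 (1990), 990--1013.

\bibitem[AL]{AL} A. Agrachev and A. Lerario, Systems of quadratic inequalities, Proc. London Math. Soc. 105 (2012), 622--660.

\bibitem[At]{At} M.~F. Atiyah, Convexity and commuting Hamiltonians, Bull. London Math. Soc. 14 (1982), 1--15.

\bibitem[Bj]{Bj} A. Bj\"orner, Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings, Adv. Math. 52 (1984), 173--212.

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, Combinatorics of Coxeter groups, Springer, 2005.

\bibitem[CMS]{CMS} J. Cahill, D.~G. Mixon and N. Strawn, Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames, SIAM J. Appl. Algebra Geom. 1 (2017), 38--72.

\bibitem[CNS]{CNS} A. Caine, T. Needham and C. Shonkwiler, Optimization and the topology of spaces of Parseval frames, preprint, 2025.

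\bibitem[DKV]{DKV} J.~J. Duistermaat, J.~A.~C. Kolk and V.~S. Varadarajan, Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups, Compositio Math. 49 (1983), 309--398.

\bibitem[DS]{DS} K. Dykema and N. Strawn, Manifold structure of spaces of spherical tight frames, Int. J. Pure Appl. Math. 28 (2006), 217--256.

\bibitem[Eh]{Eh} C. Ehresmann, Sur la topologie de certaines vari\'et\'es alg\'ebriques r\'eelles, J. Math. Pures Appl. 16 (1937), 69--100.

\bibitem[FS]{FS} M. Farber and D. Sch\"utz, Homology of planar polygon spaces, Geom. Dedicata 125 (2007), 75--92.

\bibitem[Go]{Go} R.~F. Goldin, The cohomology ring of weight varieties and polygon spaces, Adv. Math. 160 (2001), 175--204.

\bibitem[GH]{GH} R.~F. Goldin and T.~S. Holm, Real loci of symplectic reductions, Trans. Amer. Math. Soc. 356 (2004), 4623--4642.

\bibitem[HK]{HK} J.-Cl. Hausmann and A. Knutson, Polygon spaces and Grassmannians, Enseign. Math. 43 (1997), 173--198.

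\bibitem[Ho]{Ho} A. Horn, Doubly stochastic matrices and the diagonal of a rotation matrix, Amer. J. Math. 76 (1954), 620--630.

\bibitem[Iv]{Iv} B. Iversen, Cohomology of sheaves, Springer, 1986.

\bibitem[Ki]{Ki} F.~C. Kirwan, Cohomology of quotients in symplectic and algebraic geometry, Princeton Univ. Press, 1984.

\bibitem[Kc]{Kc} R.~R. Kocherlakota, Integral homology of real flag manifolds and loop spaces of symmetric spaces, Adv. Math. 110 (1995), 1--46.

\bibitem[Ko1]{Ko1} B. Kostant, On convexity, the Weyl group and the Iwasawa decomposition, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 413--455.

\bibitem[Ko2]{Ko2} B. Kostant, The solution to a generalized Toda lattice and representation theory, Adv. Math. 34 (1979), 195--338.

\bibitem[Ma1]{Ma1} A.-L. Mare, Connectivity and Kirwan surjectivity for isoparametric submanifolds, Int. Math. Res. Not. (2003).

\bibitem[Ma2]{Ma2} A.-L. Mare, Connectivity properties of the Schur--Horn map for real Grassmannians, Abh. Math. Semin. Univ. Hambg. 94 (2024).

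\bibitem[NS]{NS} T. Needham and C. Shonkwiler, Symplectic geometry and connectivity of spaces of frames, Adv. Comput. Math. 47 (2021).

\bibitem[RS]{RS} L. Rabelo and L.~A.~B. San Martin, Cellular homology of real flag manifolds, Indag. Math. 30 (2019), 745--772.

\bibitem[So]{So} L. Solomon, A decomposition of the group algebra of a finite Coxeter group, J. Algebra 9 (1968), 220--239.

\end{thebibliography}

\end{document}
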